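\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem*{informaltheorem}{Informal Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\Harm}{\textsc{Harmonic}}
\newcommand{\E}{\mathbb E}
\newcommand{\Dr}{\mathcal D}
\newcommand{\En}{\mathcal E}
\newcommand{\rk}{\operatorname{rk}}

\title{The Harmonic $k$-Server Algorithm Is $O(k^{3.2})$-Competitive:\\
An Analysis by Probabilistic Voting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $k$-server problem, $k$ servers move in a metric space to serve requests that
arrive online. The \Harm{} algorithm sends a server chosen with probability inversely
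proportional to its distance from the request. Its competitive ratio is conjectured to
be $k(k+1)/2$. The known upper bounds were exponential for over three decades, until
Huang proved the bound $2k^4$ in November 2026.

We show that \Harm{} is $O(k^{3.19}\log^4 k)$-competitive, and hence
$O(k^{3.2})$-competitive, on every metric space against adaptive online adversaries.
The conjecture itself remains open. The proof uses a voter model from metric distortion
under probabilistic voting. Each server of the adversary is treated as a voter who ranks
the servers of the algorithm by the Plackett--Luce model. We find a positional score
whose integrated expectation falls at a constant rate when the voter's own location is
requested, and grows only polynomially slowly when any other point is requested. This
allows us to limit the load on each node of an electrical potential to $O(k^{0.595})$.
\end{abstract}

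\tableofcontents

\section{Introduction}

Online systems must commit resources before they know future demand. A standard model of
this difficulty is the \emph{$k$-server problem} \cite{MMS}. An algorithm controls $k$
servers in a metric space, and it must move one of them to each requested point. It is
judged by its \emph{competitive ratio}, which compares the distance it travels with the
distance travelled by an adversary who serves the same requests.

One of the simplest algorithms is \Harm{} \cite{RS}. It keeps no memory, takes $O(k)$
time per request, and moves each server with probability inversely proportional to its
distance from the request. Its competitive ratio is at least $k(k+1)/2$, and this value
is conjectured to be exact. Exponential upper bounds were given in \cite{Grove,BG}. The
first polynomial bound, $2k^4$, is very recent \cite{Huang}.

The same choice probabilities occur in social choice. Goyal and Sarmasarkar \cite{GS}
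study \emph{metric distortion under probabilistic voting}, where a voter ranks
candidates at random with probabilities that depend only on ratios of distances. Their
main example is the Plackett--Luce (PL) model with strengths $d^{-\theta}$ for
$\theta>1$. \Harm{} selects the top choice of such a voter in the boundary case
$\theta=1$. A central finding of \cite{GS} is that expected positional scores under
random rankings are much harder to inflate, by placing other candidates, than scores
under deterministic rankings. We ask two questions.

\emph{1. Can an expected positional score serve as a potential function for \Harm{}?}

\emph{2. Does such a potential bring the competitive ratio polynomially below $k^4$?}

\subsection{Key Contributions}

We answer both questions affirmatively. Throughout the paper, $\gamma=0.405$. This
constant satisfies
\begin{equation}\label{eq:gamma}
\sum_{n\ge1}\frac{\gamma}{n(n-\gamma)}\le 1,
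\end{equation}
because the first four terms sum to less than $0.889$ and the others sum to at most
$\sum_{n\ge5}\frac{\gamma}{n(n-1)}=\frac\gamma4<0.102$.

\begin{informaltheorem}[Theorem~\ref{thm:main}]
On every metric space, \Harm{} is $O(k^{4-2\gamma}\log^4k)$-competitive against adaptive
online adversaries. In particular, it is $O(k^{3.2})$-competitive.
\end{informaltheorem}

Table~\ref{tab:bounds} compares this with earlier results. We close two fifths of the gap
in the exponent, and we do not reach the conjectured bound. Our constants are large, so
the improvement over \cite{Huang} is asymptotic.

\begin{table}[h]
\centering
\caption{Bounds on the competitive ratio of \Harm{} over all metric spaces.}
\label{tab:bounds}
\begin{tabular}{lcc}
\toprule
Source & Upper bound & Lower bound\\
\midrule
Raghavan and Snir \cite{RS} & -- & $k(k+1)/2$\\
Grove \cite{Grove} & $O(k2^k)$ & --\\
Bartal and Grove \cite{BG} & $O(2^k\log k)$ & --\\
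Huang \cite{Huang} & $2k^4$ & --\\
Theorem~\ref{thm:main} & $O(k^{3.19}\log^4k)$ & --\\
\bottomrule
\end{tabular}
\end{table}

The main new tool is an inequality about a single voter (Theorem~\ref{thm:score}). On
its own, it gives a linear bound against adversaries with few servers.

\begin{informaltheorem}[Corollary~\ref{cor:few}]
If the adversary has $o(k^{\gamma})$ servers, then \Harm{} with $k$ servers is
$(1+o(1))k$-competitive.
\end{informaltheorem}

\subsection{Main Techniques}

We call the positions of the adversary's servers \emph{sites}. Following \cite{Huang},
we assign the algorithm's servers to sites and measure the imbalance by a corrected
electrical energy. This energy falls at rate $1/k$, while the algorithm pays at rate $k$.
If a site carries $n$ servers, then moving it can raise the energy at a rate of order
$n^2$. Since $n$ can be as large as $k$, this accounting gives $k^4$.

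We allow only $\Gamma=\Theta(k^{1-\gamma})$ servers per site. Some servers must then be
assigned to distant sites. We spread the load of each server over the sites by a PL
vote, which keeps the energy falling whenever the requested site has spare capacity.

The difficulty is a request at a full site. To pay for it, we give each assigned server a
\emph{score potential}, built from a PL ranking of the other servers as seen from its
site. The $\Gamma$ score potentials at the requested site fall at total rate at least
$\Gamma$. All other score potentials together grow at rate $O(k^{1-\gamma})$. These two
rates determine $\Gamma$, and the ratio becomes $k^2\Gamma^2$ up to logarithms.

Our bound on the growth resembles the analysis of \textsc{Borda} in \cite{GS}. We use
scale-freeness to normalize one distance to $1$, we separate the candidates with a
Lagrange multiplier, and we treat near and far candidates by different arguments. Here
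the multiplier is a function, obtained by solving the differential equation that makes
the worst near candidate tight.

\subsection{Related Work}

\textbf{The Harmonic Algorithm~~}
The conjectured ratio is known for $k=2$ \cite{CL}. It is also known against the
restricted ``lazy'' adversary, which moves only when the two configurations coincide
\cite{RS,BCNR}. The closest work to ours is \cite{Huang}, whose potential combines a
corrected electrical energy with the distances from servers to assigned adversary
locations. We take both of these ideas from there. We know that paper only through its
abstract, so we derive all the electrical facts that we need, and we claim no novelty for
Lemma~\ref{lem:slope} or identity~\eqref{eq:swap}. Our contribution is the score
potential and its use to enforce a capacity.

\textbf{Electrical Networks and Other Algorithms~~}
The work in \cite{CDRS} used electrical networks to design memoryless $k$-competitive
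algorithms for resistive metrics. The correction term in our energy parallels the formula
for hitting times in \cite{Tetali}. With unrestricted memory, the work function algorithm
is $k$-competitive on every metric space \cite{CKZ}.

\textbf{Probabilistic Voting~~}
The PL model is due to \cite{Luce,Plackett}, and its description by exponential random
variables is classical (see \cite{Yellott}). The work in \cite{GS} brought scale-free
random rankings into metric distortion. We use such rankings, but none
of its theorems.

\subsection{Preliminaries and Notation}

Let $(M,d)$ be a metric space, let $k\ge2$, and let $H_k=\sum_{j\le k}1/j$. The
algorithm's servers are at $X=(x_1,\dots,x_k)$.

\begin{definition}[\Harm{}]
If a server is at the requested point $r$, do nothing. Otherwise let $e_i=d(x_i,r)$ and
$C=\sum_i1/e_i$, and move server $i$ to $r$ with probability $1/(Ce_i)$.
\end{definition}

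The expected cost of such a move is $k/C$. If a quantity $Z$ becomes $Z^{(i)}$ when
server $i$ moves, then its \emph{drift} is
\[
\Dr Z=\sum_i\frac{Z^{(i)}-Z}{e_i}.
\]
The expected change in $Z$ is $\Dr Z/C$.

\begin{definition}[Competitive ratio \cite{BBKTW}]
An \emph{adaptive online adversary} issues a bounded number of requests. It chooses each
one knowing the algorithm's past moves, and serves it before the algorithm does. The
algorithm is \emph{$c$-competitive} if its expected cost is at most $c$ times the expected
cost of any such adversary, plus a constant that depends only on the metric space and the
initial positions.
\end{definition}

We may assume that the adversary always occupies a set $A$ of $k$ distinct sites and
moves at most one server per request. To see this, start a second adversary at $k$
distinct points, adding points to $M$ if necessary. It stays put if it covers the request,
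and otherwise moves the counterpart of a server that the first adversary has at the
request. Its servers never coincide. By the triangle inequality, it pays at most a
constant more than the first adversary.

For $b\in A$, order the sites by distance from $b$, breaking ties arbitrarily. Let
$\rk_b(a)\in\{1,\dots,k\}$ be the position of $a$ in this order. Let $\delta_a$ be the
unit vector of site $a$.

\section{Voting Model and Potential Function}\label{sec:model}

We fix the parameters
\[
\Gamma=\lceil 34k^{1-\gamma}\rceil,\qquad \nu=2\Gamma H_k,\qquad
\Lambda=2\nu H_k=4\Gamma H_k^2 .
\]

\begin{definition}[Plan]
A \emph{plan} gives each server $i$ a site $a_i\in A$ and a radius $u_i\ge d(x_i,a_i)$,
with at most $\Gamma$ servers per site. A site with exactly $\Gamma$ servers is
\emph{full}.
\end{definition}

\subsection{Servers vote for sites}

\begin{definition}[Votes and load]
For $a\in A$ and $u>0$, let
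\[
R_a(u)=\Big(\sum_{b\in A}\frac1{u+d(a,b)}\Big)^{-1},\qquad
p_{a,u}(b)=\frac{R_a(u)}{u+d(a,b)}\quad(b\in A).
\]
Let $R_a(0)=0$ and $p_{a,0}=\delta_a$. For a plan, write $R_i=R_{a_i}(u_i)$ and
$p_i=p_{a_i,u_i}$. The \emph{load} is $B=\sum_ip_i$.
\end{definition}

Thus $p_{a,u}$ is the distribution of the top choice of a PL voter attached to $a$ by an
edge of length $u$, and $B$ is the vector of expected plurality scores. Note that
$R_a(u)\le u$ and $\sum_bB(b)=k$.

\begin{lemma}\label{lem:votes}
The following statements hold.
\begin{enumerate}[label=(\alph*)]
\item If every site has at most $\Gamma$ servers, then $B\in[0,\nu]^A$, whatever the
radii are.
\item In a plan, $p_i(b)\,d(x_i,b)\le R_i$ for all $i$ and $b$.
\item Let $0\le u<v$ and $\eta=(v-u)R_a(v)/v$. Then $0\le R_a(v)-R_a(u)\le\eta$, and
$|p_{a,v}(b)-p_{a,u}(b)|\,d(a,b)\le\eta$ for all $b$.
\item If $a\ne r$ are sites and $s=d(a,r)$, then $R_a(s)/s\le3/\rk_r(a)$.
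\end{enumerate}
\end{lemma}

Join each pair of sites by a resistor of resistance $d(a,b)$. The Laplacian of this
network is
\[
(Lf)(a)=\sum_{b\ne a}\frac{f(a)-f(b)}{d(a,b)}.
\]
Let $G$ be its pseudoinverse. Then $G$ is positive semidefinite, and $LGv$ equals $v$
minus its mean. For a site $z$, define the \emph{total slope}
$\|f\|_z=\sum_{b\neq z}|f(b)-f(z)|/d(b,z)$.

\begin{definition}[Energy]
For $B\in\mathbb R^A$, let $V(B)=\frac12B^{\top}GB+\frac12\sum_aB(a)G_{aa}$. The
\emph{energy} of a plan is $\En=V(B)+2\Lambda\sum_iR_i$.
\end{definition}

The function $V$ is convex, and it is nonnegative on nonnegative vectors. Expanding it
gives
\begin{equation}\label{eq:swap}
V(B-\delta_a+\delta_r)-V(B)=g(r)-g(a),\qquad\text{where } g=G(B+\delta_r).
\end{equation}

\begin{lemma}\label{lem:slope}
Let $f\in\mathbb R^A$ and $r\in A$. Put $\sigma_a=(f(a)-f(r))/d(a,r)$ and
$S=\sum_{a\ne r}\sigma_a=-(Lf)(r)$. Then
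\[
\sum_{a\ne r}(Lf)(a)\,\sigma_a\ \ge\ \frac{\|f\|_r^2}{H_k}-\frac{S^2}2 .
\]
\end{lemma}

\begin{lemma}\label{lem:reg}
Let $B\in[0,\nu]^A$ and $b,z\in A$. Then $\|G\delta_b\|_z\le\frac32H_k$, and each of
$\|GB\|_z$, $\|G(B+\delta_b)\|_z$ and $\|\nabla V(B)\|_z$ is at most $\Lambda$.
\end{lemma}

These three lemmas are proved in Appendix~\ref{app:model}.

\begin{observation}\label{obs:radius}
Raising the radius of a server at site $a$ from $u$ to $v$ increases $\En$ by at most
$3\Lambda(v-u)R_a(v)/v$. Setting a radius to $0$ does not increase $\En$.
\end{observation}

\begin{proof}
The two loads, and hence the segment between them, lie in $[0,\nu]^A$. Their difference
$q=p_{a,v}-p_{a,u}$ sums to zero. Let $h$ be the gradient of $V$ at a point of the
segment. Lemmas~\ref{lem:votes}(c) and~\ref{lem:reg} give
$|\langle h,q\rangle|=|\sum_b(h(b)-h(a))q(b)|\le\Lambda\eta$. So $V$ changes by at most
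$\Lambda\eta$ in absolute value, and the term $2\Lambda R_i$ grows by at most
$2\Lambda\eta$. If $u=0$, then $\eta=R_a(v)$, so the reverse change alters $\En$ by at
most $\Lambda\eta-2\Lambda\eta\le0$.
\end{proof}

\subsection{Sites rank servers}

Consider a voter at a point $a$, and a finite family of servers at distances $d_j$ from
$a$. The voter perceives server $j$ at distance $d_j\xi_j$, where the $\xi_j$ are
independent exponential variables of mean $1$. Sorting the perceived distances gives a PL
ranking with strengths $1/d_j$. Let $K(t)$ be the number of servers perceived within
distance $t$. These are the servers ranked above a fictitious candidate perceived at
distance $t$.

\begin{definition}[Score potential]
Let $W(n)=\prod_{l=1}^n\frac{l}{l+\gamma}$, with $W(0)=1$. The \emph{expected score} and
the \emph{score potential} of the voter are
\[
F(t)=\E\,W(K(t)),\qquad \varphi(T)=\int_0^TF(t)\,dt .
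\]
\end{definition}

For server $i$ in a plan, let $F_i$ be the expected score of a voter at $a_i$ who ranks
the $k-1$ servers \emph{other than $i$}. Let $\varphi_i=\int_0^{2u_i}F_i(t)\,dt$.

\begin{definition}[Potential]
The \emph{value} of a plan is $\En+20\Lambda H_k\sum_i\varphi_i$. The potential
$\Phi(X,A)\ge0$ is the infimum of the values of all plans.
\end{definition}

\section{Expected Scores Under \Harm{}}\label{sec:score}

In this section we fix a voter at $a$ and a finite family of servers.

\begin{theorem}\label{thm:score}
Let $T>0$, and suppose that no server of the family is at the request $r$.
\begin{enumerate}[label=(\alph*)]
\item If $r=a$, then $\Dr\varphi(T)=-(1-F(T))$.
\item If $r\ne a$, then $\Dr\varphi(T)\le\big(1-e^{-T/d(a,r)}\big)F(T)$.
\end{enumerate}
\end{theorem}

Part (b) bounds the drift by the score at the \emph{outer} end of the integral. This is
small when many servers lie within distance $T$, however they are arranged.

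\begin{proof}[Proof Sketch]
For (b), normalize $d(a,r)=1$. A server closer than $1$ to the voter raises $\varphi$ when
it moves to $r$, and a farther server lowers it. We bound the contribution of each server
by an expression involving a multiplier $\lambda(t)$. The sum of these expressions is at
most $\int_0^T(\lambda F)'\,dt$. The near servers determine a differential equation for
$\lambda$. The far servers require $\lambda\le1$, which is condition~\eqref{eq:gamma}.
The full proof is in Appendix~\ref{app:score}.
\end{proof}

The same appendix proves the following properties.

\begin{lemma}\label{lem:score}
\begin{enumerate}[label=(\alph*)]
\item $F$ is nonincreasing and at most $1$, and $t^\gamma F(t)$ is nondecreasing.
\item If $t>0$ and at least $j-1$ servers are within distance $3t$ of $a$, then
$F(t)\le2j^{-\gamma}$.
\item If every $d_j$ changes by at most $\epsilon$, then $\varphi(T)$ changes by at most
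$\epsilon$.
\end{enumerate}
\end{lemma}

Since $(1+1/l)^\gamma\le1+\gamma/l$, we also have
\begin{equation}\label{eq:W}
W(n)\le(n+1)^{-\gamma}.
\end{equation}

\begin{corollary}\label{cor:few}
Against an adaptive online adversary with $h<(k+1)^\gamma$ servers, \Harm{} has
competitive ratio at most $k/(1-h(k+1)^{-\gamma})$.
\end{corollary}

\begin{proof}
Let each of the adversary's servers rank all $k$ servers of the algorithm. Sum the
$h$ quantities $\int_0^\infty(F(t)-W(k))\,dt$, which are finite and nonnegative. Let
$T\to\infty$ in Theorem~\ref{thm:score} and Lemma~\ref{lem:score}(c). The sum has drift at
most $-(1-W(k))+(h-1)W(k)=-(1-hW(k))$, and a move of the adversary raises it by at most
the length of the move. The algorithm pays $k/C$ in expectation, so \eqref{eq:W} gives the
claim.
\end{proof}

\section{Competitive Ratio of \Harm{} on General Metrics}

\begin{theorem}\label{thm:main}
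On every metric space, \Harm{} is $20k^2\Lambda^2$-competitive against adaptive online
adversaries. Here $20k^2\Lambda^2=O(k^{3.19}\log^4k)$.
\end{theorem}

The theorem follows from one lemma for each player.

\begin{lemma}\label{lem:alg}
If $r\in A$ and no server of the algorithm is at $r$, then $\Dr\Phi\le-1/k$.
\end{lemma}

\begin{lemma}\label{lem:adv}
Moving a site a distance $\epsilon$, to a point that is not a site, increases $\Phi$ by at
most $20\Lambda^2\epsilon$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In each round the adversary moves first. By Lemma~\ref{lem:adv}, this raises $k^2\Phi$ by
at most $20k^2\Lambda^2$ times its cost. Now $r\in A$. If \Harm{} moves, then it pays
$k/C$ in expectation, and by Lemma~\ref{lem:alg} the quantity $k^2\Phi$ falls by at least
$k/C$ in expectation. Sum over the rounds and use $\Phi\ge0$.
\end{proof}

Lemma~\ref{lem:adv} is proved in Appendix~\ref{app:adv}. To prove Lemma~\ref{lem:alg}, fix
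any plan. For each server that might move, we specify a plan for the new configuration,
and we show that the value has drift at most $-1/k$. The expected new potential is then
at most the value of the fixed plan minus $1/(kC)$. Taking the infimum over plans gives
the lemma.

Suppose that server $i$ is already assigned to $r$. When it moves, we set its radius to
$0$, which makes $\varphi_i$ zero. We have $0<e_i\le u_i$ and
$\varphi_i\ge2u_iF_i(2u_i)$. Theorem~\ref{thm:score}(a) accounts for the moves of the
other servers, so
\begin{equation}\label{eq:own}
\Dr\varphi_i=-(1-F_i(2u_i))-\frac{\varphi_i}{e_i}\le-1\qquad\text{if }a_i=r .
\end{equation}
The treatment of the remaining servers depends on whether $r$ is full.

\subsection{Requests at a site with spare capacity}

If $r$ is not full, we assign the server that moves to $r$, with radius $0$.

\paragraph{Scores.} Let $a_i\ne r$ and $s=d(a_i,r)$. If $u_i=0$, then $\varphi_i$ remains
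zero. Otherwise, Theorem~\ref{thm:score}(b) and $e_i\le s+u_i$ give
\[
\Dr\varphi_i\le\Big(1-e^{-2u_i/s}-\frac{2u_i}{s+u_i}\Big)F_i(2u_i)\le0 .
\]
The last step uses $1-e^{-2x}\le 2x/(1+x)$, which is equivalent to $\tanh x\le x$.
Together with \eqref{eq:own}, this shows that no score potential has positive drift.

\paragraph{Energy.} Let $g=G(B+\delta_r)$, $\sigma_a=(g(a)-g(r))/d(a,r)$, and
$Y=\sum_iR_i/e_i$. When server $i$ moves, the load becomes
\[
B^{(i)}=B-p_i+\delta_r=\sum_ap_i(a)\,(B-\delta_a+\delta_r).
\]
Convexity of $V$ and identity \eqref{eq:swap} give
\[
\frac{V(B^{(i)})-V(B)}{e_i}\le-\sum_{a\ne r}p_i(a)\sigma_a\frac{d(a,r)}{e_i}
\overset{(*)}{\le}-\sum_{a\ne r}p_i(a)\sigma_a+\frac{\Lambda R_i}{e_i}.
\]
Step $(*)$ uses $|d(a,r)-e_i|\le d(x_i,a)$, Lemma~\ref{lem:votes}(b), and
$\|g\|_r\le\Lambda$. The move also makes $R_i$ zero. Summing over $i$,
\begin{equation}\label{eq:energy}
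\Dr\En\le-\sum_{a\ne r}B(a)\sigma_a-\Lambda Y .
\end{equation}

Let $\kappa=1+1/k$. Then $Lg=B+\delta_r-\kappa\mathbf 1$, so $B(a)=(Lg)(a)+\kappa$ for
$a\ne r$, and $S=\sum_{a\ne r}\sigma_a=\kappa-1-B(r)$. By Lemma~\ref{lem:slope},
\[
\sum_{a\ne r}B(a)\sigma_a\ge\kappa S-\frac{S^2}2=\frac{\kappa^2-(1+B(r))^2}{2}
\ge\frac1k-\Big(1+\frac\nu2\Big)B(r).
\]
Lemma~\ref{lem:votes}(b) gives $B(r)\le Y$, and we have $1+\nu/2\le\Lambda$. Hence
\eqref{eq:energy} yields $\Dr\En\le-1/k$, as required.

\subsection{Requests at a full site}

Suppose that $r$ is full. When a server $i$ with $a_i\ne r$ moves, it keeps its site, and
its radius becomes $v=\max\{u_i,s\}$, where $s=d(a_i,r)$. This gives a valid plan. The
triangle inequality gives
\begin{equation}\label{eq:v}
v-u_i\le e_i\le2v .
\end{equation}

\paragraph{Scores.} Order the servers by distance from $r$. Consider a server $i$ with
$a_i\neq r$, and let $j$ be its position in this order. By \eqref{eq:v}, at least $j-1$
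other servers are within $2v$ of $r$, and hence within $3v$ of $a_i$.
Lemma~\ref{lem:score}(b) gives $F_i(v)\le2j^{-\gamma}$.

The moves of the other servers contribute nothing to $\Dr\varphi_i$ if $u_i=0$. Otherwise,
by Theorem~\ref{thm:score}(b) and Lemma~\ref{lem:score}(a), they contribute at most
\[
\min\{1,2u_i/s\}\,F_i(2u_i)\le F_i(\max\{2u_i,s\})\le F_i(v).
\]
By Lemma~\ref{lem:score}(a) and \eqref{eq:v}, the move of server $i$ itself contributes
\[
\frac1{e_i}\int_{2u_i}^{2v}F_i(t)\,dt\le\frac{v-u_i}{e_iv}\int_0^{2v}F_i(t)\,dt
\le\frac{2F_i(2v)}{1-\gamma}\le4F_i(v).
\]
Thus $\Dr\varphi_i\le10j^{-\gamma}$. Applying \eqref{eq:own} to the $\Gamma$ servers
assigned to $r$, we obtain
\[
\Dr\sum_i\varphi_i\le-\Gamma+10\sum_{j=1}^kj^{-\gamma}
\le-\Gamma+\frac{10k^{1-\gamma}}{1-\gamma}\le-\frac\Gamma2 .
\]

\paragraph{Energy.} By Observation~\ref{obs:radius}, the move of a server assigned to $r$
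does not increase $\En$. The move of any other server changes $\En$ only if $v=s>u_i$. In
that case, Observation~\ref{obs:radius}, \eqref{eq:v} and Lemma~\ref{lem:votes}(d) bound
the increase by $9\Lambda e_i/\rk_r(a_i)$. Each site has at most $\Gamma$ servers, so
$\Dr\En\le9\Lambda\Gamma H_k$.

The drift of the value is therefore at most
$9\Lambda\Gamma H_k-10\Lambda\Gamma H_k\le-1/k$. This completes the proof of
Lemma~\ref{lem:alg}.\qed

\section{Discussion and Future Work}

Probabilistic voting enters the analysis twice. Servers vote for sites, so that a server
assigned far away places little load on any one of the sites around it. Sites rank
servers, so that a request elsewhere can do little harm to a site with many servers
around it. Neither device changes the algorithm.

\paragraph{Future Work} The conjectured ratio $k(k+1)/2$ remains open, and so does the
exponent $2$. Our loss comes from adding up the drifts of the score potentials one voter
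at a time, which forces $\Gamma$ to have order $k^{1-\gamma}$. A score potential for a
whole group of voters might allow a much smaller capacity. It would also be interesting
to know whether some other memoryless algorithm is $O(k)$-competitive on every metric
space.

\appendix

\section{Proofs of Lemmas~\ref{lem:votes}, \ref{lem:slope} and~\ref{lem:reg}}
\label{app:model}

\begin{proof}[Proof of Lemma~\ref{lem:votes}]
(a) At least $\rk_b(a)$ sites $z$ satisfy $d(b,z)\le d(b,a)$, and each of them has
$d(a,z)\le2d(a,b)$. For $u>0$, this gives
\[
\frac1{p_{a,u}(b)}=\sum_{z\in A}\frac{u+d(a,b)}{u+d(a,z)}\ge\frac{\rk_b(a)}2 .
\]
The bound $p_{a,u}(b)\le2/\rk_b(a)$ also holds for $u=0$. Summing over at most $\Gamma$
servers per site gives $B(b)\le2\Gamma H_k$.

(b) If $u_i>0$, use $d(x_i,b)\le u_i+d(a_i,b)$. If $u_i=0$, both sides are zero.

(c) The function $R_a(u)$ is nondecreasing and $R_a(u)/u$ is nonincreasing. Hence
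$uR_a(v)/v\le R_a(u)\le R_a(v)$, which is the first claim. For $D=d(a,b)>0$,
\[
p_{a,v}(b)-p_{a,u}(b)\le\frac{R_a(v)-R_a(u)}{v+D}\le\frac\eta D,\qquad
p_{a,u}(b)-p_{a,v}(b)\le\frac{R_a(v)(v-u)}{(u+D)(v+D)}\le\frac\eta D .
\]

(d) At least $\rk_r(a)$ sites $b$ have $d(a,b)\le2s$. Therefore
$s/R_a(s)=\sum_bs/(s+d(a,b))\ge\rk_r(a)/3$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:slope}]
Write $s_a=d(a,r)$ and $\tau_{ab}=(f(a)-f(b))/d(a,b)$. Grouping the terms by edges,
\[
\sum_{a\ne r}(Lf)(a)\sigma_a=\sum_{a\ne r}\sigma_a^2
+\sum_{\{a,b\}\subseteq A\setminus\{r\}}\tau_{ab}(\sigma_a-\sigma_b).
\]
We claim that
\begin{equation}\label{eq:pair}
\tau_{ab}(\sigma_a-\sigma_b)\ge\min\{\sigma_a^2,\sigma_b^2\}-\sigma_a\sigma_b .
\end{equation}
Both sides are unchanged if we exchange $a$ and $b$ or negate $f$. So we may assume
$\sigma_a\ge|\sigma_b|$. Then
\[
f(a)-f(b)=\sigma_as_a-\sigma_bs_b\ge|\sigma_b|s_a-\sigma_bs_b\ge-\sigma_b\,d(a,b).
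\]
The last step uses $s_b-s_a\le d(a,b)$ if $\sigma_b\ge0$, and $s_a+s_b\ge d(a,b)$ if
$\sigma_b<0$. Thus $\tau_{ab}\ge-\sigma_b$. Multiplying by $\sigma_a-\sigma_b\ge0$ proves
\eqref{eq:pair}.

List the slopes as $|\sigma_{(1)}|\ge\dots\ge|\sigma_{(k-1)}|$. Summing \eqref{eq:pair} and
using $\sum_{\{a,b\}}\sigma_a\sigma_b\le S^2/2$, we get
\[
\sum_{a\ne r}(Lf)(a)\sigma_a\ge\sum_jj\sigma_{(j)}^2-\frac{S^2}2 .
\]
By the Cauchy--Schwarz inequality, $\|f\|_r^2\le H_k\sum_jj\sigma_{(j)}^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
Let $v\in[0,m]^A$ and $f=Gv$, so that $|Lf|\le m$ at every site. Apply
Lemma~\ref{lem:slope} at $z$. Since $|S|\le m$ and $|S|\le\|f\|_z$, we get
$\|f\|_z^2/H_k\le m\|f\|_z+m\|f\|_z/2$. Hence
\begin{equation}\label{eq:reg}
\|Gv\|_z\le\tfrac32mH_k .
\end{equation}
Since $\nu\ge3$, we have $\frac32(\nu+1)H_k\le\Lambda$. This proves the claims about
$G\delta_b$, $GB$ and $G(B+\delta_b)$.

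Next, $\nabla V(B)=GB+\frac12h$, where $h(b)=G_{bb}$. The function $G\delta_b$ has negative
Laplacian at every site other than $b$, so it attains its maximum at $b$. Thus
$G_{bb}-G_{bz}$ and $G_{zz}-G_{bz}$ are both nonnegative. Their sum is the effective
resistance between $b$ and $z$, which therefore bounds $|G_{bb}-G_{zz}|$.

Let $j=\rk_z(b)-1$. There are $j$ edge-disjoint paths from $b$ to $z$ of resistance at most
$3d(b,z)$ each: the direct edge, and a two-edge path through each other site that
precedes $b$ in the order of $z$. Splitting a unit flow equally among them shows that the
effective resistance is at most $3d(b,z)/j$. Hence $\|h\|_z\le3H_k$. With \eqref{eq:reg},
this gives $\|\nabla V(B)\|_z\le\frac32(\nu+1)H_k\le\Lambda$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:score} and Lemma~\ref{lem:score}}\label{app:score}

For $t>0$, let $q_j(t)=1-e^{-t/d_j}$ be the probability that server $j$ is perceived within
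distance $t$, with $q_j=1$ if $d_j=0$. Let $K_{-j}(t)$ be the count without server $j$, and
define
\[
I_j(t)=\E\big[W(K_{-j}(t))-W(K_{-j}(t)+1)\big].
\]
The definition of $W$ gives $n(W(n-1)-W(n))=\gamma W(n)$ for $n\ge1$. In particular,
$W(n-1)-W(n)$ is positive and decreasing in $n$, so $I_j$ is positive and nonincreasing in
$t$. By independence, $F(t)$ is an affine function of $q_j(t)$ with slope $-I_j(t)$. We
therefore have
\begin{equation}\label{eq:two}
F'=-\sum_jq_j'I_j,\qquad
\sum_jq_jI_j=\E\big[K\,(W(K-1)-W(K))\,;\,K\ge1\big]\le\gamma F .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:score}}

Let $q_*$ be the function $q_j$ of a server located at $r$. When server $j$ moves to $r$,
the score potential changes by
\[
\Delta_j=\int_0^T(q_j-q_*)\,I_j\,dt .
\]
If $r=a$, then $q_*=1$ and $e_j=d_j>0$, so $(q_j-q_*)/e_j=-q_j'$. By \eqref{eq:two}, the
drift is $F(T)-F(0)=F(T)-1$. This proves (a).

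For (b), both sides are unchanged when all distances and $T$ are scaled together. So
assume $d(a,r)=1$. Then $q_*(t)=1-e^{-t}$ and $|1-d_j|\le e_j\le1+d_j$.

\paragraph{Choice of multiplier.} Define
\[
\lambda(t)=\sum_{n\ge1}\frac{\gamma}{n(n-\gamma)}\,(1-e^{-t})^n .
\]
With $\rho=1-e^{-t}$, termwise differentiation gives
$\rho\,\frac{d\lambda}{d\rho}-\gamma\lambda=\gamma\sum_n\rho^n/n=\gamma t$. Also
$e^t\lambda'(t)=d\lambda/d\rho$ is a power series in $\rho$ with positive coefficients.
Together with \eqref{eq:gamma}, this shows that
\begin{equation}\label{eq:lambda}
\frac{\lambda'(t)}\gamma=\frac{t+\lambda(t)}{e^t-1},\qquad
0\le\lambda(t)\le1-e^{-t},\qquad e^t\lambda'(t)\text{ is nondecreasing}.
\end{equation}
We will show that every server satisfies
\begin{equation}\label{eq:each}
\frac{\Delta_j}{e_j}\le\int_0^T\Big(\frac{\lambda'}\gamma q_j-\lambda q_j'\Big)I_j\,dt .
\end{equation}
Summing \eqref{eq:each} over $j$ and using \eqref{eq:two} then gives
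\[
\Dr\varphi(T)\le\int_0^T(\lambda'F+\lambda F')\,dt=\lambda(T)F(T)\le(1-e^{-T})F(T),
\]
which is (b). To prove \eqref{eq:each}, write $q=q_j$, $I=I_j$ and $c=1/d_j$.

\paragraph{Case 1: $d_j<1$.} Here $q\ge q_*$ and $e_j\ge1-d_j$. For $d_j>0$,
\[
\frac{q(t)-q_*(t)}{1-d_j}=\frac{c\,(e^{-t}-e^{-ct})}{c-1}=\int_0^te^{s-t}q'(s)\,ds .
\]
Divided by $q(t)$, this is the mean of the increasing function $e^{s-t}$ under the density
on $[0,t]$ proportional to $e^{-cs}$. This mean is nonincreasing in $c$, so it is at most
its value $t/(e^t-1)$ at $c=1$. Similarly, $q'(t)/q(t)=c/(e^{ct}-1)\le1/(e^t-1)$. Both
bounds extend to $d_j=0$ by continuity. By \eqref{eq:lambda},
\[
\frac{q-q_*}{e_j}+\lambda q'\le\frac{t+\lambda}{e^t-1}\,q=\frac{\lambda'}\gamma\,q .
\]
Multiplying by $I$ and integrating gives \eqref{eq:each}.

\paragraph{Case 2: $d_j\ge1$.} Here $c\le1$, $q\le q_*$ and $1/e_j\ge c/(1+c)$. By
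concavity of $1-e^{-x}$ and by \eqref{eq:lambda},
\[
q_*(t)-q(t)=e^{-ct}\big(1-e^{-(1-c)t}\big)\ge(1-c)e^{-ct}(1-e^{-t})
\ge(1-c)e^{-ct}\lambda(t).
\]
Hence $\Delta_j/e_j\le-\frac{1-c}{1+c}\int_0^T\lambda q'I\,dt$, and \eqref{eq:each} reduces
to
\[
\frac{2c}{1+c}\int_0^T\lambda q'I\,dt\le\frac1\gamma\int_0^T\lambda'qI\,dt .
\]
We have $2/(1+c)\le2\le1/\gamma$. On $[0,T]$, the nonincreasing function $I$ is a
nonnegative mixture of indicators of intervals $[0,v]$. It therefore suffices to show that
$c\int_0^v\lambda q'\,dt\le\int_0^v\lambda'q\,dt$ for every $v>0$. After integration by
parts, this reads
\[
\int_0^v\lambda'(t)\,y(t)\,dt\ge0,\qquad\text{where }y(t)=(1+c)q(t)-cq(v).
\]
Both $y(t)$ and $e^t\lambda'(t)\ge0$ are nondecreasing. By Chebyshev's integral inequality
for the measure $e^{-t}dt$ on $[0,v]$, it is enough that $\int_0^ve^{-t}y(t)\,dt\ge0$. A
direct computation gives
\[
\int_0^ve^{-t}y(t)\,dt=e^{-(1+c)v}\big(c(e^v-1)-(e^{cv}-1)\big).
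\]
This is nonnegative, because the exponential function is convex and $c\le1$.\qed

\subsection{Proof of Lemma~\ref{lem:score}}

(a) The first two claims hold because $W$ is decreasing and $W(0)=1$. Each $q_j$ is
concave and nonnegative, so $tq_j'\le q_j$. By \eqref{eq:two}, $-tF'\le\gamma F$, so
$t^\gamma F(t)$ is nondecreasing.

(b) Each of the $j-1$ servers is counted in $K(t)$ with probability at least
$1-e^{-1/3}\ge1/4$. A binomial variable $Z$ with parameters $j-1$ and $1/4$ satisfies
$\E\frac1{Z+1}=\frac4j\big(1-(3/4)^j\big)\le\frac4j$. By \eqref{eq:W} and Jensen's
inequality, $F(t)\le(4/j)^\gamma\le2j^{-\gamma}$.

(c) Suppose first that all $d_j$ are positive. Let $J_j(t)=I_j(t)$ for $t\le T$, and
$J_j(t)=0$ otherwise. Since $\partial q_j/\partial d_j=-(t/d_j)q_j'$,
\[
0\le\frac{\partial\varphi(T)}{\partial d_j}=\E\big[\xi_jJ_j(d_j\xi_j)\big]
\le\E\big[J_j(d_j\xi_j)\big]=\int_0^Tq_j'I_j\,dt .
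\]
The second inequality is Chebyshev's, as $J_j$ is nonincreasing and $\E\xi_j=1$. By
\eqref{eq:two}, the partial derivatives sum to at most $1-F(T)\le1$. Distances equal to
zero follow by continuity.\qed

\section{Proof of Lemma~\ref{lem:adv}}\label{app:adv}

\noindent\textbf{Lemma~\ref{lem:adv} (Restated):} Moving a site a distance $\epsilon$, to a
point that is not a site, increases $\Phi$ by at most $20\Lambda^2\epsilon$.

\begin{proof}
Fix a plan, and let $z$ be the site that moves. Keep all assignments, and add $\epsilon$
to the radius of each server assigned to $z$. This is a valid plan after the move. We
bound the increase in its value.

\paragraph{Radii and scores.} By Observation~\ref{obs:radius} and $R_z(v)\le v$, raising
the radii increases $\En$ by at most $3\Lambda\Gamma\epsilon$. Only the score potentials of
servers assigned to $z$ change. Each grows by at most $2\epsilon$ because of its radius,
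and by at most $\epsilon$ because of the move, by Lemma~\ref{lem:score}(c). The scores
therefore add at most $60\Lambda H_k\Gamma\epsilon$ to the value.

It remains to bound the change in $\En$ at fixed radii. Interpolate linearly, over one unit
of time, between the old and the new distances among the sites. Every intermediate
function is a metric with positive distances, so Lemmas~\ref{lem:votes}(a)
and~\ref{lem:reg} apply throughout. A dot denotes the derivative in time. We have
$|\dot d(a,b)|\le\epsilon$ if $z\in\{a,b\}$, and $\dot d(a,b)=0$ otherwise.

\paragraph{Change in the network.} The kernel of $L$ is constant, so $\dot G=-G\dot LG$.
For a fixed vector $v$ and $f=Gv$,
\[
v^\top\dot Gv=\sum_{b\ne z}\frac{(f(b)-f(z))^2}{d(b,z)^2}\,\dot d(b,z)
\le\epsilon\|f\|_z^2 .
\]
Apply this to $v=B$ and to each $v=\delta_a$. By Lemma~\ref{lem:reg}, the derivative of $V$
at fixed $B$ is at most $\frac\epsilon2\big(\Lambda^2+\frac94kH_k^2\big)$. Since
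$\Gamma^2\ge k$, this is at most $\Lambda^2\epsilon$.

\paragraph{Change in the votes.} A server of radius $0$ contributes nothing. Consider a
server with site $a$ and radius $u>0$. Write $c_b=1/(u+d(a,b))$, $R=R_a(u)$ and
$p(b)=Rc_b$, and let $h=\nabla V(B)$. Differentiating gives
\[
\dot R=\sum_bp(b)^2\,\dot d(a,b),\qquad
\langle h,\dot p\rangle=-\sum_bp(b)\,c_b\,\dot d(a,b)\,\big(h(b)-\langle h,p\rangle\big).
\]
Since $R\le u$, all sites $b,b'$ satisfy
\[
p(b')\,d(b,b')\le\frac{u\,(d(a,b)+d(a,b'))}{u+d(a,b')}\le d(a,b)+u=\frac1{c_b}.
\]
Therefore
\[
|h(b)-\langle h,p\rangle|\le\sum_{b'}p(b')\,|h(b)-h(b')|\le\frac{\|h\|_b}{c_b}
\le\frac\Lambda{c_b}.
\]
It follows that
$\langle h,\dot p\rangle+2\Lambda\dot R\le3\Lambda\sum_bp(b)\,|\dot d(a,b)|$. The last sum
is at most $\epsilon$ if $a=z$, and at most $p(z)\epsilon$ otherwise. All servers together
contribute at most $3\Lambda(\Gamma+\nu)\epsilon$.

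\paragraph{Conclusion.} We have $\Gamma\le\Gamma H_k\le\Lambda/4$ and $\nu\le\Lambda/2$. So
the value of the plan grows by at most
\[
\big(3\Lambda\Gamma+60\Lambda H_k\Gamma+\Lambda^2+3\Lambda(\Gamma+\nu)\big)\epsilon
\le19\Lambda^2\epsilon .
\]
Taking the infimum over plans proves the lemma.
\end{proof}

\end{document}
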